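\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\hM}{\widehat{\M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}_\Lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oS}{\overline{S}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Optimal flat functions and Borel-Ritt interpolation at arbitrary nodes in Carleman-Roumieu ultraholomorphic classes}
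\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study functions of a Carleman-Roumieu ultraholomorphic class in a sector which have a prescribed asymptotic expansion at the vertex and, at the same time, prescribed values and derivatives at a bounded family of nodes. The nodes may be interior or boundary points, with any multiplicities and with no separation. For every weight sequence and every opening, we prove the equivalence of four properties: solvability of this problem for all natural data, existence of linear continuous extension operators, existence of optimal flat functions on the nodes, and three explicit conditions on the opening and on the counting function of the nodes. Sharp thresholds are computed for strongly regular and for $q$-Gevrey sequences.
\par\medskip
\noindent Key words: Carleman-Roumieu ultraholomorphic classes, Borel map, free interpolation, divided differences, linear extension operators.
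\par\medskip
\noindent 2020 MSC: Primary 30E05; secondary 30D60, 46E10, 47A57.
\end{abstract}

\section{Introduction}

The Borel-Ritt problem for a weight sequence $\M=(M_p)_{p\in\N_0}$ asks whether every formal power series with coefficients $O(A^pM_p)$ is the expansion, at the vertex of a sector $S_\ga$ of opening $\pi\ga$, of a function in the associated ultraholomorphic class. After work of J.~Schmets and M.~Valdivia~\cite{SV}, V.~Thilliez~\cite{Th} introduced an index $\ga(\M)$ and gave a positive answer for $\ga<\ga(\M)$ and strongly regular $\M$; see also~\cite{LMS}. Derivation closed sequences were treated by A.~Debrouwere~\cite{De} in a halfplane, and by J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl~\cite{JSS} in general sectors. Our starting point is the main theorem of J.~Jim\'enez-Garrido, I.~Miguel-Cantero, J.~Sanz and G.~Schindl~\cite{JMSS}. For derivation closed sequences it establishes the chain
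\[
\ga<\ga(\M)\ \Rightarrow\ \text{optimal flat function}\ \Rightarrow\ \text{extension operators}\ \Rightarrow\ \text{surjectivity}\ \Rightarrow\ \ga\le\ga(\M).
\]
These authors have since relaxed derivation closedness to a condition of shifted moments.

In these results all the data are placed at one point. Interpolation on closed subsets of the boundary of a disc was studied by H.~Alexander, B.~A.~Taylor and D.~L.~Williams~\cite{ATW} for $A^\infty$, and by E.~M.~Dyn'kin and S.~V.~Khrushchev~\cite{DK} and G.~Ya.~Bomash~\cite{Bo} for Carleman classes. Sets which also contain interior points were characterized for classes of finite smoothness by Dyn'kin~\cite{Dy} and by J.~Bruna and F.~Tugores~\cite{BT}. We are not aware of such a characterization for Carleman classes. There the number of nodes that may cluster, and their multiplicities, can grow without bound near the boundary.

The aim of this paper is to turn the above chain into an equivalence, for every weight sequence, when the vertex is accompanied by an arbitrary bounded family $\Lambda$ of nodes in the closed sector. The data are only required to have divided differences of order $p$ of size $O(A^pM_p)$, as they must. The criterion compares the number of nodes in a disc of radius $t$ with
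\[
n(t)=1+\#\{p:M_{p+1}/M_p\le 1/t\}.
\]
According to Theorem~\ref{main}, interpolation is always possible if and only if three conditions hold (Definition~\ref{conds}). At the vertex, $\ga<\ga(\M)$. In the interior, the number of nodes in hyperbolic discs, and its integrated excess over $n$, can be absorbed by a change of type. Along the sides, the discs containing at least $n(t)$ nodes satisfy a packing condition. The last two conditions are void if the vertex is the only node.

The criterion is easy to apply. For strongly regular $\M$ and $\ga<\ga(\M)$, nodes $\la_j$ tending nontangentially to the vertex, ordered by decreasing modulus, are allowed exactly when $|\la_j|M_{j+1}/M_j\to0$. For the $q$-Gevrey sequence $(q^{p^2})$, one may prescribe $k_j$ Taylor coefficients at each point $q^{-2j}$ exactly when $k_j\le j+O(\sqrt j)$.

Several of our tools are borrowed. The scheme of correcting a smooth interpolant through a $\db$-equation divided by a flat function, and that of testing on Cauchy kernels, are classical in smooth interpolation~\cite{DK,Dy,CC,Th}. Divided differences on clusters are used in the same spirit by C.~A.~Berenstein and B.~A.~Taylor~\cite{BeT}. Flat functions are obtained from harmonic extensions of $\omega_\M$ as in~\cite{Th,JMSS}. The main work lies in finding the right local scale for $\Lambda$, and in estimates which never shift the index of $M_p$.

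Section~\ref{prelim} fixes the notation and introduces the three conditions. Section~\ref{core} proves their necessity, constructs optimal flat functions and extension operators, and ends with the main theorem. Section~\ref{examples} treats particular families of nodes.

\section{Preliminaries}\label{prelim}

The letters $c,C$ denote positive constants which may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$.

\subsection{Weight sequences and negligible functions}

A \emph{weight sequence} is a sequence $\M=(M_p)_{p\in\N_0}$ of positive numbers with $M_0=1$ whose quotients $m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity. We put $\hM=(p!M_p)_{p\in\N_0}$ and, for $t>0$,
\[
\nu(t)=\#\{p:m_p\le t\},\quad n(t)=1+\nu(1/t),\quad \omega(t)=\int_0^t\nu(u)\frac{du}{u},\quad h(t)=\inf_{p}M_pt^p .
\]
Then $h(t)=e^{-\omega(1/t)}=\prod_{j\ge0}\min(1,tm_j)$. The numbers $M_pt^p$ are nonincreasing for $p\le\nu(1/t)$ and equal $h(t)$ for $p=\nu(1/t)$. The function $s\mapsto\omega(e^s)$ is convex, and
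\begin{equation}\label{step}
n(et)\le 1+\omega(1/t)-\omega(1/(et)).
\end{equation}

The index $\ga(\M)\in[0,\infty]$ is the supremum of the $\beta\ge0$ for which $m_p/(p+1)^\beta\le Cm_q/(q+1)^\beta$ whenever $p\le q$. We use the following fact from~\cite{JSSi}, see also \cite[Subsect.~2.2]{JMSS}: for $\ga>0$,
\begin{equation}\label{index}
\ga<\ga(\M)\iff \sup_{p}\frac1{p+1}\sum_{q\ge p}(m_p/m_q)^{1/\ga}<\infty.
\end{equation}
If $0<\beta<\ga(\M)$, then
\begin{equation}\label{doubling}
n(t/u)\le Cu^{1/\beta}n(t),\qquad t>0,\ u\ge1.
\end{equation}
Indeed, if $p=\nu(1/t)<q=\nu(u/t)$, then $(q/(p+1))^\beta\le Cm_{q-1}/m_p\le Cu$.

\begin{defi}
A function $y\colon(0,\infty)\to[0,\infty)$ is \emph{negligible} if for every $A>0$ there are $B,C>0$ such that
\[
e^{y(t)}h(At)\le Ch(Bt),\qquad t>0.
\]
A quantity depending on a point $z$ is \emph{negligible at scale $s(z)$} if it is at most $y(s(z))$ for some negligible $y$.
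\end{defi}

Sums, and hence constant multiples, of negligible functions are negligible. Since $h$ is nondecreasing, so is $t\mapsto\sup\{y(u):t/K\le u\le Kt\}$ for every $K\ge1$. Thus the scale $s$ may be replaced by any comparable one. Taking $A=1$, we also see that $y\le Cn$.

\subsection{Sectors and harmonic measure}

Let $\cR$ be the Riemann surface of the logarithm. In algebraic expressions such as $z-w$, points of $\cR$ stand for their projections to $\C$. We use the length distance $d$ on $\cR\cup\{0\}$: it equals $|z-w|$ if $|\arg z-\arg w|\le\pi$, and $|z|+|w|$ otherwise. Its open and closed balls are written $D(z,t)$ and $\oD(z,t)$. They are Euclidean discs if $t\le|z|$. If $D$ is a disc, $kD$ is the concentric disc with $k$ times its radius.

Throughout the paper $\ga>0$ is fixed and $S=S_\ga=\{z\in\cR:|\arg z|<\pi\ga/2\}$. The closure $\oS$ consists of $S$, its two sides and the vertex $0$. We denote by $\delta(z)$ the distance from $z$ to the complement of $S$, so that $\delta(z)\le|z|$. A segment $I$ of one of the sides is \emph{lateral} if its length satisfies $0<|I|\le d(0,I)$.

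Let $g_S$ and $\mu^S_w$ be the Green function and the harmonic measure of $S$. The map $z^{1/\ga}$ and the Poisson kernel of the halfplane give:
\begin{itemize}
\item[(H1)] $\int\log\big(1+d(x,w)/\delta(w)\big)\,d\mu^S_w(x)\le C$ for all $w\in S$.
\item[(H2)] If $\delta(w)\asymp|w|$, then $\mu_w^S\{|x|<u\}\ge c(u/|w|)^{1/\ga}$ for $u\le|w|$.
\item[(H3)] If $I$ is lateral, $d(w,I)\le C|I|$ and $\delta(w)\asymp|I|$, then $\mu^S_w$ has density at least $c/|I|$ on $I$.
\end{itemize}

We shall need a Cauchy kernel with a single pole. Put $b=\ga+2$, $\zeta(z)=z^{1/b}$ and $\Delta(z,w)=(\zeta(z)-\zeta(w))/\zeta'(w)$. Considering separately the cases $d(z,w)\le|w|/2$ and $d(z,w)>|w|/2$, one finds
\begin{equation}\label{Delta}
|\Delta(z,w)|\asymp d(z,w)\big(1+d(z,w)/|w|\big)^{1/b-1},\qquad z\in\overline{S_b},\ w\in S_b .
\end{equation}
For the standard potential theory used below we refer to~\cite{GM}.

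\subsection{Nodes, ultraholomorphic classes and the Borel-Hermite map}

Let $\cA_{\hM,A}(S)$ be the Banach space of holomorphic functions in $S$ with
\[
\|f\|_A=\sup_{z\in S,\ p\in\N_0}\frac{|f^{(p)}(z)|}{A^pp!M_p}<\infty,
\]
and let $\cA_{\{\hM\}}(S)=\bigcup_{A>0}\cA_{\hM,A}(S)$. All derivatives of such functions extend continuously to $\oS$.

A \emph{family of nodes} is a bounded indexed family $\Lambda$ of points of $\oS$, of any cardinality, in which the vertex occurs infinitely many times. The number of occurrences of $\la$ is its multiplicity $k(\la)\in\N\cup\{\infty\}$. Subfamilies are understood as sets of indices, and nodes are always counted with multiplicity. A finite subfamily is \emph{admissible} if it lies in a closed subsector of $\oS$, with vertex $0$, of opening at most $\pi$. This holds in particular if it lies in a disc $\oD(z,|z|)$.

A \emph{datum} $\phi$ assigns to every node $\la$ complex numbers $\phi_j(\la)$, $0\le j<k(\la)$, regarded as Taylor coefficients. For an admissible $Z$ with $|Z|=p+1$ elements, let $Q_Z$ be the Hermite polynomial of degree at most $p$ which interpolates $\phi$ on $Z$. Its coefficient of $z^p$ is the divided difference $\phi[Z]$. We define the Banach space $\cT_{\M,A}(\Lambda)$ by
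\[
|\phi|_A=\sup\Big\{\frac{|\phi[Z]|}{A^pM_p}:\ p\in\N_0,\ Z\text{ admissible},\ |Z|=p+1\Big\}<\infty,
\]
and put $\cT_{\{\M\}}(\Lambda)=\bigcup_{A>0}\cT_{\M,A}(\Lambda)$. The \emph{Borel-Hermite map} $\cB$ sends $f$ to the datum $(f^{(j)}(\la)/j!)$. By the Hermite-Genocchi formula, $f[Z]$ is an average of $f^{(p)}/p!$ over the convex hull of $Z$. Hence $|\cB f|_A\le\|f\|_A$, and
\[
\cB\colon\cA_{\{\hM\}}(S)\longrightarrow\cT_{\{\M\}}(\Lambda).
\]
If the vertex is the only node, this is the asymptotic Borel map.

Let $N(z,t)$ be the number of nodes in $\oD(z,t)$, and put
\[
d_j(z)=\inf\{t>0:N(z,t)>j\}\quad(j\in\N_0),\qquad r(z)=\inf\{t>0:N(z,t)\ge n(t)\}.
\]
These functions are $1$-Lipschitz and at most $|z|$. The role of $h(A|z|)$ is now played by
\[
\cH_A(z)=\inf_{p\in\N_0}A^pM_p\,d_0(z)\cdots d_{p-1}(z)\min\Big(1,\frac{d_p(z)}{\delta(z)}\Big),\qquad z\in S.
\]

\begin{lemma}\label{apriori}
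If $f\in\cA_{\hM,B}(S)$ and $\cB f=0$, then $|f|\le\|f\|_B\cH_B$. Moreover, for $B\ge1$,
\begin{equation}\label{Hr}
\cH_B(z)\le\inf_pB^pM_p\,d_0(z)\cdots d_{p-1}(z)\le h(Br(z)).
\end{equation}
\end{lemma}

\begin{proof}
Choose a subfamily $\la_0,\dots,\la_p$ in $\oD(z,|z|)$ with $|z-\la_j|$ at most slightly larger than $d_j(z)$. The function $u=f[\la_0,\dots,\la_{p-1},\cdot\,]$ is bounded by $\|f\|_BB^pM_p$ in $D(z,\delta(z))$, and $f(z)=u(z)\prod_{j<p}(z-\la_j)$. If $\la_p$ lies in that disc, it is a zero of $u$, and Schwarz's lemma gives the additional factor $|z-\la_p|/\delta(z)$. For \eqref{Hr}, let $t>r(z)$ and $p=\nu(1/(Bt))$. Then $d_j(z)\le t$ for $j<p$, and $M_p(Bt)^p=h(Bt)$.
\end{proof}

\begin{defi}
A holomorphic function $G$ in $S$ is an \emph{optimal $\{\M\}$-flat function on $\Lambda$ of type $A$} if there are $B,C>0$ such that $C^{-1}\cH_A\le|G|\le C\cH_B$ in $S$.
\end{defi}

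Finally, we measure the \emph{excess} of nodes around $z$ by
\begin{equation}\label{excess}
X_A(z,R)=\int_0^R\big(N(z,t)-n(At)\big)^+\frac{dt}t=\sum_{j\ge1}\log^+\Big(R\min\Big(Am_{j-1},\frac1{d_j(z)}\Big)\Big),\qquad X=X_1.
\end{equation}
The equality holds because the integrand counts the $j$ with $n(At)\le j<N(z,t)$. At most $N(z,R)$ terms of the sum are nonzero.

\begin{defi}\label{conds}
We consider the following conditions.
\begin{itemize}
\item[(C1)] $\ga<\ga(\M)$.
\item[(C2)] $N(z,\delta(z)/2)+X(z,\delta(z)/2)$, for $z\in S$, is negligible at scale $\delta(z)$.
\item[(C3)] There is $C>0$ such that, for every lateral segment $I$ with $|I|\le1$,
\[
\int_0^{|I|}n(t)\,\big|\{x\in I:r(x)<t\}\big|\,\frac{dt}t\le C\,|I|\,n(|I|).
\]
\end{itemize}
\end{defi}

\begin{lemma}\label{atnodes}
It suffices to check (C2) at the nodes $z\in S$.
\end{lemma}

\begin{proof}
The nodes in $\oD(z,\delta(z)/2)$ are covered by a bounded number of discs $\oD(\la,\delta(\la)/2)$ centred at some of them, and $\delta(\la)\asymp\delta(z)$. This deals with $N$. If there are such nodes and $\la$ is one nearest to $z$, then $d_j(\la)\le2d_j(z)$ and $\delta(z)\le2\delta(\la)$. By \eqref{excess},
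$X(z,\delta(z)/2)\le X(\la,\delta(\la)/2)+N(z,\delta(z)/2)\log4$.
\end{proof}

\section{Optimal flat functions and surjectivity of the Borel-Hermite map}\label{core}

\subsection{Necessary conditions}

\begin{prop}\label{necessity}
Suppose that either (a) $\cB$ is surjective, or (b) there are optimal $\{\M\}$-flat functions on $\Lambda$ of every type. Then (C1), (C2) and (C3) hold.
\end{prop}

\begin{proof}
In case (a), for every $A$ there are $B\ge A$ and $C$ such that each datum with $|\phi|_A\le1$ has an interpolant with $\|f\|_B\le C$. Indeed, $\cT_{\M,A}(\Lambda)$ is the union of the images of the Banach spaces $\{f:\|f\|_j+|\cB f|_A<\infty\}$, $j\in\N$. One of these images is nonmeagre, and the open mapping theorem applies.

\emph{Step 1: a Poisson-Jensen inequality.} For $w\in S$ and $0<t\le\delta(w)$ let
\[
\Pi(w,t)=\prod_{\la\in\Lambda}\min(1,|w-\la|/t).
\]
Note that the nodes of all sheets contribute through their projections. We claim that, for some $B\ge1$ and $C$ independent of $w$ and $t$,
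\begin{equation}\label{PJ}
\sum_{\la\in\Lambda\cap S}g_S(w,\la)+\int\omega\Big(\frac1{Br}\Big)d\mu^S_w\le\omega(1/t)+\log\frac1{\Pi(w,t)}+\log\frac{\delta(w)}t+C .
\end{equation}
We may assume $\Pi=\Pi(w,t)>0$. In case (a), let $\phi$ be the datum of the function $z\mapsto t\,h(t)\Pi/(w-z)$. For $|Z|=p\ge1$,
\[
|\phi[Z]|=\frac{t\,h(t)\Pi}{\prod_{\la\in Z}|w-\la|}\le t^{1-p}h(t)\le\min(M_{p-1},tM_p).
\]
So $|\phi|_1\le1$. Let $f$ be an interpolant with $\|f\|_B\le C$, and put $\Psi(z)=h(t)\Pi-(w-z)f(z)/t$. This function vanishes on $\Lambda$, and $\Psi(w)=h(t)\Pi$. For a nonempty $Z$ in $\oD(z,|z|)$ we have
\[
\Psi(z)=\Psi[Z,z]\prod_{\la\in Z}(z-\la),\qquad t\,\Psi[Z,z]=\phi[Z]-(w-z)f[Z,z].
\]
Thus $|\Psi(z)|\le C(1+|z-w|/t)B^pM_pd_0(z)\cdots d_{p-1}(z)$, and this is also true for $p=0$. By \eqref{Hr},
\[
|\Psi(z)|\le C(1+|z-w|/t)\,h(Br(z)).
\]
As $\Psi/(1+z^{1/\ga})^\ga$ is bounded, $\Psi$ is in the Smirnov class. Hence $\log|\Psi(w)|+\sum g_S(w,\la)\le\int\log|\Psi|\,d\mu^S_w$, and (H1) gives \eqref{PJ}.

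In case (b) we apply the same inequality to an optimal flat function $\Psi$ of type $1$. It vanishes on $\Lambda\cap S$ and satisfies $|\Psi|\le Ch(Br)$ and $|\Psi(w)|\ge c\cH_1(w)\ge c\,h(t)\Pi\,t/\delta(w)$.

In both cases $\Psi\not\equiv0$ when $w>0$ is large and $t=1$. So every compact subset of $S$ contains finitely many nodes.

We record two remarks on the use of \eqref{PJ}. First, let $D\subset S$ be a disc of radius $R$ such that $4D\subset S$ and the projection of $4D$ misses the lines containing the projections of the sides. Let $N_D$ be the number of nodes whose projection lies in that of $2D$; it is finite. Since $\int_\C\log^+(t/|w|)\,dA(w)=\pi t^2/2$, averaging shows that for every $t\le R$ there is $w\in D$ with
\begin{equation}\label{good}
\log(1/\Pi(w,t))\le N_D\,t^2/R^2.
\end{equation}
Second, let $s\ge0$ be $1$-Lipschitz with $s(w)+\delta(w)\le Ct$. The negative part of $\omega(1/(Bs))-\omega(1/t)$ is at most $\nu(1/t)\log^+(Bs/t)$, whose integral is at most $Cn(t)$ by (H1). Applying Fubini's theorem to the positive part, we get
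\begin{equation}\label{pospart}
\int\omega\Big(\frac1{Bs}\Big)d\mu^S_w\le\omega(1/t)+Cn(t)\ \Longrightarrow\ \int_0^t\nu(1/u)\,\mu^S_w\{Bs<u\}\frac{du}u\le C'n(t).
\end{equation}

\emph{Step 2: (C1).} Let $D$ run over the dilates, with respect to the origin, of one disc as above. There is $c_1\in(0,1]$ such that $g_S(w,\la)\ge c_1$ for $w\in D$ and all the nodes counted in $N_D$. Take $t=\sqrt{c_1}R$, which is an arbitrary positive number, and $w$ as in \eqref{good}. The Green sum in \eqref{PJ} absorbs $\log(1/\Pi)$. Since $r(x)\le|x|$, we may use \eqref{pospart} with $s(x)=|x|$, and (H2) yields
\[
\ga\sum_{q\ge0}\min\big(1,(tm_q)^{-1/\ga}\big)=\int_0^t\nu(1/u)\Big(\frac ut\Big)^{1/\ga}\frac{du}u\le Cn(t).
\]
For $t>1/m_p$ we have $n(t)\le p+1$. Letting $t\downarrow1/m_p$ and using \eqref{index}, we obtain (C1). In particular \eqref{doubling} is available.

\emph{Step 3: (C2).} Fix $A\ge1$ and a node $\la\in S$. Write $k=k(\la)$, $d_j=d_j(\la)$, $\delta=\delta(\la)$ and $R=3\delta/4$. We claim that
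\begin{equation}\label{XA}
e^{X_A(\la,R)}h(AR)\le Ch(2BR),
\end{equation}
with $B\ge A$ and $C$ independent of $\la$. We may assume $N(\la,R)>n(AR)$, as otherwise the excess vanishes. Put
\[
\kappa=\inf_{p\ge k-1}A^pM_p\prod_{j=k}^p\min(d_j,R)>0.
\]
There is a function $f$, holomorphic in $S$, which vanishes at the nodes of $S$ different from $\la$, has a zero of order $k-1$ at $\la$ with leading coefficient of modulus at least $c\kappa$, and satisfies $|f|\le Ch(2BR)$ on the circle $|z-\la|=R$.

In case (a), we interpolate the datum whose only nonzero entry is $\phi_{k-1}(\la)=\kappa$. Its divided differences vanish unless $Z$ contains all $k$ copies of $\la$, and then $|\phi[Z]|\le\kappa/(d_k\cdots d_p)$ for $|Z|=p+1$. So $|\phi|_A\le1$. The interpolant has at least $p=\nu(1/(2BR))$ zeros in $\oD(\la,R)$, whence $|f|\le CM_p(2BR)^p=Ch(2BR)$ in that disc. In case (b), we take $f=\delta G/(z-\la)$ with $G$ of type $A$. The same $p$ gives $\cH_B\le h(2BR)$ in the disc, and the definition of $\cH_A$ gives $\liminf_{z\to\la}\cH_A(z)|z-\la|^{-k}\ge\kappa/\delta$.

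Now Jensen's formula shows that
\[
Ch(2BR)\ge\kappa R^{k-1}\prod_{j\ge k}\max(1,R/d_j)=\inf_{p\ge k-1}M_p(AR)^p\prod_{j>p}\max(1,R/d_j).
\]
Since $M_p(AR)^p\ge h(AR)\prod_{j=1}^p\max(1,ARm_{j-1})$, this and \eqref{excess} prove \eqref{XA}.

Integrating only over $[\delta/2,R]$ in \eqref{excess}, we get $N(\la,\delta/2)\le n(A\delta/2)+3X_A(\la,R)$. Also $X\le X_A$. By \eqref{step} and \eqref{XA},
\[
\tfrac15\big(N(\la,\delta/2)+X(\la,\delta/2)\big)\le\omega\Big(\frac{2e}{A\delta}\Big)-\omega\Big(\frac1{2B\delta}\Big)+C.
\]
As $A$ is arbitrary, the left-hand side is negligible at scale $\delta$. Lemma~\ref{atnodes} gives (C2).

\emph{Step 4: (C3).} Let $I$ be lateral with $|I|\le1$. We may assume that $r<|I|$ somewhere on $I$. Choose a disc $D$ as in Step 1, of radius $t=R=c|I|$ and within distance $|I|$ of $I$. The projection of $4D$ has at most $\ga/2+1$ lifts to $S$, and $\delta\ge4t$ at their centres. Hence (C2) gives $N_D\le Cn(t)$. From \eqref{PJ}, \eqref{good}, \eqref{pospart} with $s=r$, and (H3), we obtain
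\[
\int_0^{t/B}\nu\Big(\frac1{Bu}\Big)\big|\{x\in I:r(x)<u\}\big|\frac{du}u\le C|I|\,n(|I|).
\]
By \eqref{doubling}, $n(u)\le C\nu(1/(Bu))$ whenever $Bu\le1/m_0$. This bounds the part of the integral in (C3) over $(0,c'|I|)$, for a small $c'$ independent of $I$. The remaining part is at most $C|I|n(|I|)$, again by \eqref{doubling}.
\end{proof}

\subsection{Potential estimates in a wider domain}

In this subsection and the next one we assume (C1), (C2) and (C3), and we use \eqref{doubling} freely. Fix $\beta$ with $\ga<\beta<\min(\ga(\M),b)$. We first improve (C3) by the usual hole-filling argument.

\begin{lemma}\label{improve}
There is $\alpha\in(0,1/2)$, with $2\alpha<1/\beta$, such that $n(t/u)\le Cu^{1/\beta-2\alpha}n(t)$ for $t>0$, $u\ge1$, and
\[
\big|\{x\in I:r(x)<t\}\big|\le C|I|\Big(\frac t{|I|}\Big)^{2\alpha}\frac{n(|I|)}{n(t)}
\]
for all lateral segments $I$ and all $t\le|I|$.
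\end{lemma}

\begin{proof}
The first estimate holds for small $\alpha$ by \eqref{doubling}. Since $\Lambda$ is bounded, $r\ge|I|/2$ on every sufficiently long lateral segment $I$. Subdividing those of intermediate length, we see that (C3) holds for all lateral segments.

Let $T(u)=\int_0^un(t)|\{x\in I:r<t\}|\,dt/t$. For $u\le|I|$, divide $I$ into segments with lengths in $[u,2u]$. Those which meet $\{r<u\}$ lie in $\{r<3u\}$. Applying (C3) to them, we get
\[
T(u)\le Cn(u)|\{x\in I:r<3u\}|\le C'\big(T(6u)-T(u)\big).
\]
So $T(u)\le\theta T(6u)$ for a fixed $\theta<1$. Iterate this inequality, and use $T(6|I|)\le C|I|n(|I|)$ and $n(t)|\{x\in I:r<t\}|\le CT(2t)$.
\end{proof}

The local scale for our construction is
\[
\rho(z)=\max\big\{\min(r(z),|z|/4),\ \delta(z)/20\big\},\qquad z\in\cR\cup\{0\}.
\]
It is $1$-Lipschitz and at most $|z|/4$. Its zero set $E$ lies in $\partial S$, and has zero length by Lemma~\ref{improve}. If $\rho(z)>\delta(z)/20$, then $\rho(z)\le r(z)$, and the open disc $D(z,\rho(z))$ contains at most $\nu(1/\rho(z))$ nodes. By (C2), in every case it contains at most $Cn(\rho(z))$ nodes.

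Choose a maximal family of points $z_i\in\cR\setminus E$ such that the discs $D(z_i,\rho_i/200)$, where $\rho_i=\rho(z_i)$, are disjoint. Put $D_i=D(z_i,\rho_i/20)$. The discs $\frac12D_i$ cover $\cR\setminus E$, the $D_i$ have bounded overlap, and $0.95\rho_i\le\rho\le1.05\rho_i$ in $D_i$. We fix a smooth partition of unity $(\chi_i)$ on $\cR\setminus E$, subordinate to $(D_i)$, with $\sum|\db\chi_i|\le C/\rho$. An index $i$ is \emph{far} from $z$ if $d(z,z_i)\ge\rho_i/4$. In that case $d(z,z_i)\ge\rho(z)/5$, and otherwise $D_i\subset D(z,\rho(z)/2)$.

For small $\ep>0$ we widen the sector to the simply connected domain
\[
\Omega=\Big\{te^{i\theta}\in\cR:\ -\frac{\pi\ga}2-\ep\frac{\rho(te^{-i\pi\ga/2})}t<\theta<\frac{\pi\ga}2+\ep\frac{\rho(te^{i\pi\ga/2})}t\Big\}.
\]
Let $g$ be its Green function, extended by zero, let $\mu_z$ be its harmonic measure, and put $\delta'(z)=d(z,\partial\Omega)$. The constants in this subsection do not depend on $\ep$, provided it is small enough. The Lipschitz property of $\rho$ gives $\oS\setminus E\subset\Omega\subset S_\beta\setminus E$, and
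\begin{gather}
D(z,\ep\rho(z)/5)\subset\Omega,\qquad z\in S,\label{inside}\\
d(z,S)\le2\ep\rho(z),\qquad\delta'(z)\le\delta(z)+21\ep\rho(z)\le21\rho(z),\qquad z\in\Omega.\label{thin}
\end{gather}
By Koebe's theorems, the Green function of a simply connected plane domain $U$ is at most $\log2+\log^+(16\operatorname{dist}(\xi,\partial U)/|\xi-\xi'|)$ at $(\xi,\xi')$. For $U=\zeta(\Omega)$, using \eqref{Delta} and \eqref{thin}, we get
\begin{equation}\label{koebe}
g(z,w)\le\log C_0+\log^+\frac{\rho(z)}{d(z,w)},
\end{equation}
where $C_0\ge5$ \emph{depends only on $\ga$}.

In the coordinate $\log z$, the domain $\Omega$ lies between two graphs with Lipschitz constant at most $2\ep$. So each boundary point is the vertex of an exterior angle as close to $\pi$ as we wish. Comparison with harmonic measure outside this angle gives the following estimate. If $z\in\Omega$, $R\le|z|/2$, and $u$ is harmonic in $\Omega\cap D(z,R)$, with $0\le u\le1$ and zero boundary values on $\partial\Omega\cap D(z,R)$, then
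\begin{equation}\label{holder}
u(z)\le C(\delta'(z)/R)^{1-\alpha}.
\end{equation}

Put $\Gamma_i(z)=\sup_{2D_i}g(z,\cdot)$ if $i$ is far from $z$, and $\Gamma_i(z)=0$ otherwise. Let $\cI_t$ be the set of indices with $t/2<\rho_i\le t$ and $2D_i\cap\Omega\ne\emptyset$.

\begin{lemma}\label{key}
For $z\in\Omega$, $\rho=\rho(z)$ and $t>0$,
\[
\sum_{i\in\cI_t}\Gamma_i(z)\le C\min\Big(\frac t\rho,\frac\rho t\Big)^{\alpha}\,\frac{n(\max(\rho,t))}{n(t)}.
\]
\end{lemma}

\begin{proof}
Let $i$ be far from $z$, $d=d(z,z_i)$ and $w\in2D_i\cap\Omega$. By \eqref{koebe} and comparison with the Green function of $S_\beta$, we have $g\le C\min(|z|/|z_i|,|z_i|/|z|)^{1/\beta}$ on the product of the discs $D(z,\min(d,|z|)/5)$ and $D(w,\min(d,|w|)/5)$. Applying \eqref{holder} in each variable,
\begin{equation}\label{Gamma}
\Gamma_i(z)\le C\Big(\frac{\rho}{\min(d,|z|)}\cdot\frac{\rho_i}{\min(d,|z_i|)}\Big)^{1-\alpha}\min\Big(\frac{|z|}{|z_i|},\frac{|z_i|}{|z|}\Big)^{1/\beta}.
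\end{equation}

Next, let $W\subset S_b$ have diameter at most $CR$ and distance at least $cR$ from $0$, and let $t\le CR$. Then
\begin{equation}\label{count}
\#\{i\in\cI_t:z_i\in W\}\le C(R/t)^{1-2\alpha}\,n(R)/n(t).
\end{equation}
The points in question are $ct$-separated, so this is clear if $t\asymp R$. If $t/R$ is small, each of them is within $20t$ of the midpoint of a segment of length $t$ of a side, on which $r<23t$. These segments have bounded overlap, and they lie in a bounded number of lateral segments of length comparable to $R$. So Lemma~\ref{improve} gives \eqref{count}.

We now group the far indices of $\cI_t$ according to dyadic values of a parameter $R$, and use \eqref{Gamma} and \eqref{count} in each group. Those with $|z|/2\le|z_i|\le2|z|$ are grouped by $d(z,z_i)\asymp R$, and those with $|z_i|>2|z|$ by $|z_i|\asymp R$. In both cases $R\ge c\max(\rho,t)$ and, as $\alpha\le\min(1-\alpha,1/\beta)$, a group contributes at most
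\[
C(\rho t/R^2)^\alpha\,n(R)/n(t).
\]
Those with $|z_i|<|z|/2$ are grouped by $|z_i|\asymp R$. They only occur if $\max(\rho,t)\le|z|$, and a group contributes at most
\[
C\Big(\frac\rho{|z|}\Big)^{\alpha}\Big(\frac R{|z|}\Big)^{1/\beta}\Big(\frac tR\Big)^\alpha\frac{n(R)}{n(t)}\le C\Big(\frac R{|z|}\Big)^\alpha\Big(\frac{\rho t}{|z|^2}\Big)^\alpha\frac{n(|z|)}{n(t)},
\]
by the first estimate in Lemma~\ref{improve}. Summing the geometric series finishes the proof.
\end{proof}

If $i$ is far from $z$, the function $g(z,\cdot)$ is subharmonic in $2D_i$ with Riesz measure $\mu_z$. Jensen's formula then gives $\mu_z(D_i)\log2\le\Gamma_i(z)$. Moreover $\mu_z(E)=0$ by the F.~and M.~Riesz theorem, because $\partial\Omega$ is locally rectifiable. Hence Lemma~\ref{key} implies
\begin{equation}\label{harm}
\mu_z\{\rho<t\}\le C\Big(\frac t{\rho(z)}\Big)^\alpha\frac{n(\rho(z))}{n(t)}\quad(t\le\rho(z)),\qquad \mu_z\{\rho>t\}\le C\Big(\frac{\rho(z)}t\Big)^\alpha\quad(t\ge\rho(z)).
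\end{equation}
In particular,
\begin{equation}\label{logrho}
\int\big|\log(\rho/\rho(z))\big|\,d\mu_z\le C,\qquad z\in\Omega.
\end{equation}

The next lemma solves the $\db$-equation without the logarithmic loss of the Cauchy transform. This is what allows us to dispense with derivation closedness.

\begin{lemma}\label{dbar}
There is a linear map which assigns to each measurable $u$ in $\Omega$ with $\rho u$ bounded a function $v$ such that $\db v=u$ in the sense of distributions and $|v|\le C\sup\rho|u|$.
\end{lemma}

\begin{proof}
By \eqref{logrho}, a holomorphic function $\Theta$ in $\Omega$ with $\log|\Theta(z)|=\int\log\rho\,d\mu_z$ satisfies $|\Theta|\asymp\rho$. For $w\in\Omega$ put
\[
w^*=|w|\exp\big(\pm i(\pi\ga/2+\rho(w)/|w|)\big)\in S_b,
\]
with the plus sign if and only if $\arg w\ge0$. Then $d(w,w^*)\le C\rho(w)$ and $d(w^*,S)\ge\rho(w)/2$. By \eqref{thin}, $d(z,w^*)\asymp\rho(w)+d(z,w)$ for $z\in\Omega$. Fix an integer $l\ge3b$ and let
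\[
K(z,w)=\frac{\Theta(z)}{\pi\Theta(w)\Delta(z,w)}\Big(\frac{\Delta(w,w^*)}{\Delta(z,w^*)}\Big)^l .
\]
The only singularity of $K(\cdot,w)$ in $\Omega$ is a simple pole at $w$, with residue $1/\pi$. Write $d=d(z,w)$ and $s=d/\rho(w)$. By \eqref{Delta}, $|\Delta(z,w)|\ge cd/(1+s)$, and the last factor of $K$ has modulus at most $C(1+s)^{-3}$. Therefore
\[
\frac{|K(z,w)|}{\rho(w)}\le\frac{C\rho(z)}{d\,(\rho(w)+d)^2}\le\frac{4C\rho(z)}{d\,(\rho(z)+d)^2}.
\]
The area of $\Omega\cap D(z,t)$ is at most $Ct^2$, so the integral of the right-hand side in $w$ is bounded uniformly in $z$. Take $v(z)=\int_\Omega K(z,w)u(w)\,dA(w)$, and apply Fubini's theorem.
\end{proof}

\subsection{Construction of optimal flat functions and extension operators}

For $z\notin E$, let $Z(z)$ be the subfamily of the nodes in $D(z,\rho(z)/2)$, and put
\[
P(z)=\prod_{\la\in Z(z)}\frac{|z-\la|}{C_0\rho(z)},\qquad a=\frac1{8C_0}.
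\]

\begin{prop}\label{flat}
If $\ep$ is small enough, then for every negligible $y$ there are $B\ge1$, $c>0$ and a holomorphic function $G$ in $\Omega$, vanishing on $\Lambda\cap\Omega$, such that
\[
c\,e^{y(\rho)}h(4\rho)P\le|G|\le h(B\rho)\qquad\text{in }\Omega.
\]
\end{prop}

\begin{proof}
We first estimate the sum of $g(z,\la)$ over $\la\in\Lambda\cap\Omega$. By \eqref{koebe}, the nodes of $Z(z)$ contribute at most $\log(1/P(z))$. Assign each of the other nodes to a disc $D_i$ containing it. The index $i$ is then far from $z$, and $D_i$ contains at most $Cn(\rho_i)$ nodes. We distinguish three classes, and use Lemma~\ref{key} for each.
\begin{itemize}
\item The nodes with $\rho_i/\rho(z)\notin[\ep,1/\ep]$ contribute at most $C\ep^\alpha n(\rho(z))$.
\item If $\delta(\la)\le\ep\rho_i$, then $g(z,\la)\le C\ep^{1-\alpha}\Gamma_i(z)$ by \eqref{thin} and \eqref{holder}. These nodes contribute at most $C\ep^{1-\alpha}n(\rho(z))$.
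\item The remaining nodes of $D_i$ are covered by at most $C_\ep$ discs $\oD(w,\delta(w)/2)$ with $\ep^2\le\delta(w)/\rho(z)\le21/\ep$. By (C2), their number is negligible at scale $\rho(z)$, uniformly in $i$. Since $\sum_i\Gamma_i(z)\le C$, the same is true of their total contribution.
\end{itemize}
The constants in the first two items do not depend on $\ep$. So for small $\ep$ the two contributions add up to at most $n(4e\rho(z))$. The Blaschke product $G_0$ of $\Lambda\cap\Omega$ in $\Omega$ therefore exists, and
\[
P\exp\big(-n(4e\rho)-y_1(\rho)\big)\le|G_0|\le1
\]
for a negligible $y_1$. By \eqref{step}, $e^{n(4et)}h(4t)\le e\,h(4et)$. Hence there is $A\ge1$ with
\begin{equation}\label{absorb}
\exp\big(y(t)+y_1(t)+n(4et)\big)h(4t)\le Ch(At),\qquad t>0.
\end{equation}

For $\tau\in(0,1)$ consider $U(z)=\int\omega\big(\tau/(eA\rho)\big)\,d\mu_z$. By Fubini's theorem and \eqref{harm},
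\[
U(z)\le\omega\Big(\frac1{eA\rho(z)}\Big)+\int_0^{\tau\rho(z)}n(t)\,\mu_z\{\rho<t\}\frac{dt}t\le\omega\Big(\frac1{eA\rho(z)}\Big)+C\tau^\alpha n(\rho(z)).
\]
Choose $\tau$ so that $C\tau^\alpha n(t)\le n(eAt)$ for all $t$. Then $U$ is harmonic, and $U\le\omega(1/(A\rho))+1$ by \eqref{step}. In the other direction, \eqref{logrho} and Jensen's inequality for the convex function $s\mapsto\omega(e^s)$ give $U\ge\omega(1/(B\rho))$ for some $B\ge1$. If $\widetilde U$ is a harmonic conjugate of $U$, then $G=G_0\exp(-U-i\widetilde U)$ has the required properties, by \eqref{absorb}.
\end{proof}

We turn to local interpolation. Let $Z_i$ consist of all the nodes in $D(z_i,\rho_i)$. If there are fewer than $n(2\rho_i)$ of them, we add nodes until this number is reached. We add copies of the vertex if $\rho_i=|z_i|/4$. Otherwise $r(z_i)\le\rho_i$, and we can add nodes of $\oD(z_i,2\rho_i)$.

For $z\in D_i$ write $\rho=\rho(z)$ and $q_0=\nu(1/(4\rho))$. Then
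\[
Z(z)\subset Z_i\subset\oD(z,|z|)\cap D(z,5\rho),\qquad|Z_i|\ge q_0+1.
\]
Given a datum $\phi$, we put $Q_i=Q_{Z_i}$.

\begin{lemma}\label{local}
There is a negligible $y$ with the following properties. Let $|\phi|_a\le1$, $z\in D_i\cap D_k$ and $V=e^{y(\rho)}h(4\rho)$.
\begin{itemize}
\item[(i)] If $Y\subset Z_i\cup Z_k$, $|Y|=q+1$ and $q_0\le q<\max(|Z_i|,|Z_k|)$, then $|\phi[Y]|(4C_0\rho)^q\le V$.
\item[(ii)] $|Q_i(z)-Q_k(z)|\le4VP(z)$.
\item[(iii)] If $z\in S$, then $\cH_a(z)\le VP(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i) and (iii) together, in two cases.

Suppose first that $\rho>\delta(z)/10$. Then $\rho_i>\delta(z_i)/20$, so $|Z(z)|\le\nu(2/\rho)$ and $|Z_i|\le\nu(2/\rho)+1$, and likewise for $k$. For $q_0\le q\le\nu(2/\rho)$ we have
\[
a^qM_q(4C_0\rho)^q=M_q(\rho/2)^q\le M_{q_0}(\rho/2)^{q_0}\le h(4\rho).
\]
This gives (i). It also gives (iii), on taking $q=\max(|Z(z)|,q_0)$, since $d_0(z)\cdots d_{q-1}(z)\le(C_0\rho)^qP(z)$.

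Suppose now that $\rho\le\delta(z)/10$. Then $\rho\asymp\delta(z)$, no copy of the vertex has been added, and $Z_i\cup Z_k\subset D(z,\delta(z)/4)$. By (C2), both $|Z_i\cup Z_k|$ and $X(w,\rho)$, for $w$ in this disc, are negligible at scale $\rho$. For such $w$ and $q\ge q_0$, formula \eqref{excess} gives
\begin{equation}\label{prod}
\rho^q\prod_{j=1}^q\min\Big(m_{j-1},\frac1{d_j(w)}\Big)\le e^{X(w,\rho)}\prod_{j=1}^q\min(1,\rho m_{j-1})\le e^{X(w,\rho)}h(4\rho).
\end{equation}
As $m_{j-1}d_j(w)$ is nondecreasing in $j$, the first product equals $M_p/(d_{p+1}(w)\cdots d_q(w))$ for some $p\le q$.

Apply the recursion for divided differences repeatedly, each time to two nodes at maximal distance. We obtain subfamilies $Y=Y_q\supset\dots\supset Y_0=\{\la\}$ with $|Y_j|=j+1$ and
\[
\operatorname{diam}(Y_j)\,|\phi[Y_j]|\le2|\phi[Y_{j-1}]|.
\]
Here $\operatorname{diam}(Y_j)\ge d_j(\la)$ and $|\phi[Y_p]|\le M_p$. So \eqref{prod} with $w=\la$ yields
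\[
|\phi[Y]|(4C_0\rho)^q\le(8C_0)^qe^{X(\la,\rho)}h(4\rho),
\]
which is (i). In (iii) we may assume that $z$ is not a node. Take $q=|Z_i|-1$ and $w=z$ in \eqref{prod}. With the corresponding $p$,
\[
\cH_a(z)\le\frac{M_pd_0(z)\cdots d_p(z)}{\delta(z)}\le\frac{d_0(z)\cdots d_q(z)}{\rho^{q+1}}e^{X(z,\rho)}h(4\rho)\le C_0^{q+1}e^{X(z,\rho)}h(4\rho)P(z).
\]
This proves (iii).

For (ii), assume $|Z_i|\le|Z_k|$. We pass from $Z_i$ to $Z_k$ by alternately removing a node of $Z_i\setminus Z_k$ and adding one of $Z_k\setminus Z_i$, and then adding the remaining nodes. Each step goes between subfamilies $Y'\subset Y$ with $q$ and $q+1$ elements, where $Y$ is as in (i) and $Y'\supset Z(z)$. It changes the value of the Hermite polynomial at $z$ by $\pm\phi[Y]\prod_{\la\in Y'}(z-\la)$, whose modulus is at most $4^{-q}VP(z)$. There are at most $2(q+1)$ steps with a given $q$, and $\sum_q2(q+1)4^{-q}<4$.
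\end{proof}

\begin{prop}\label{sufficiency}
For every $A>0$ there exist an optimal $\{\M\}$-flat function on $\Lambda$ of type $A$, belonging to $\cA_{\{\hM\}}(S)$, and a linear continuous right inverse $\cT_{\M,A}(\Lambda)\to\cA_{\hM,B'}(S)$ of $\cB$, for some $B'>0$.
\end{prop}

\begin{proof}
Replacing $M_p$ by $L^pM_p$, with $L\ge1$, divides all types by $L$. It preserves the index and the negligible functions. It changes $n(t)$ into $n(Lt)$, the excess into $X_L\le X+N\log L$, and $r$ into a function which is at least $r/L$. So (C1), (C2) and (C3) are preserved. Since $a$ depends only on $\ga$, it suffices to treat $A=a$.

Take $y$ from Lemma~\ref{local}, and then $\ep$, $B$ and $G$ from Proposition~\ref{flat}. Enlarging $B$, we may assume $e^{y(t)}h(4t)\le Ch(Bt)$. Put $B'=10B/\ep$. By \eqref{inside} and Cauchy's estimates, for $z\in S$ and $\rho=\rho(z)$,
\begin{equation}\label{cauchy}
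|G^{(p)}(z)|/p!\le\Big(\frac5{\ep\rho}\Big)^ph(2B\rho)\le B'^pM_p .
\end{equation}
For fixed $p$ the middle term is $O(\rho)$, so all derivatives of $G$ vanish on $E$. Hence $\cB G=0$, and Lemmas~\ref{apriori} and~\ref{local}(iii) give $c\cH_a\le|G|\le\cH_{B'}$ in $S$.

Now let $|\phi|_a\le1$ and $F=\sum_i\chi_iQ_i$. By Lemma~\ref{local}(ii), in $D_i\cap\Omega$ we have
\[
|F-Q_i|\le C|G|,\qquad|\db F|=\Big|\sum_k(Q_k-Q_i)\db\chi_k\Big|\le C|G|/\rho .
\]
Let $v$ be the bounded solution of $\db v=\db F/G$ given by Lemma~\ref{dbar}. By Weyl's lemma, $f=F-Gv$ defines a holomorphic function in $\Omega$. It depends linearly on $\phi$, and
\begin{equation}\label{close}
|f-Q_i|\le C|G|\qquad\text{in }D_i\cap\Omega.
\end{equation}
In particular, $f$ has the prescribed Taylor coefficients at all nodes outside $E$.

To estimate the derivatives at $z\in S$, choose $i$ with $z\in\frac12D_i$. By \eqref{close}, the function $f-Q_i$ satisfies \eqref{cauchy} up to a constant factor. List $Z_i$ as $\la_0,\la_1,\dots$. Newton's formula gives
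\[
\frac{Q_i^{(p)}(z)}{p!}=\sum_{p\le q<|Z_i|}\phi[\la_0,\dots,\la_q]\,e_{q},\qquad e_p=1,\quad|e_q|\le\binom qp(C_0\rho)^{q-p}\le(2C_0\rho)^q\rho^{-p}.
\]
By Lemma~\ref{local}(i), the terms with $q\ge q_0$ add up to at most $2V\rho^{-p}\le Ch(B\rho)\rho^{-p}\le CB^pM_p$. A term with $q<q_0$ is bounded by $4^{-q}M_q\rho^{q-p}$. This is at most $4^{-q}M_p$, and at most $4^{-q}M_{p+1}\rho$ if $q>p$. We conclude that $\|f\|_{B'}\le C$ and that, for fixed $p$,
\begin{equation}\label{limit}
f^{(p)}(z)/p!=\phi[\la_0,\dots,\la_p]+O(\rho(z))\qquad\text{as }\rho(z)\to0.
\end{equation}

Finally, let $x\in E$ be a node, let $p<k(x)$, and let $z\to x$ in $S$. The nodes of $Z_i$ lie within $6d(z,x)$ of $x$. We pass from $\la_0,\dots,\la_p$ to $p+1$ copies of $x$ by exchanging one node at a time. Each exchange alters the divided difference by the difference of the two nodes times a divided difference of order $p+1$ on an admissible subfamily, hence by $O(d(z,x))$. So \eqref{limit} gives $f^{(p)}(x)/p!=\phi_p(x)$, and $\cB f=\phi$.
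\end{proof}

\subsection{The main result}

\begin{theo}\label{main}
Let $\M$ be a weight sequence, $\ga>0$, and $\Lambda$ a bounded family of nodes in $\overline{S_\ga}$ in which the vertex has infinite multiplicity. The following are equivalent:
\begin{itemize}
\item[(i)] The conditions (C1), (C2) and (C3) of Definition~\ref{conds} hold.
\item[(ii)] For every $A>0$ there is an optimal $\{\M\}$-flat function on $\Lambda$ of type $A$.
\item[(iii)] For every $A>0$ there are $B>0$ and a linear continuous map $T_A\colon\cT_{\M,A}(\Lambda)\to\cA_{\hM,B}(S_\ga)$ such that $\cB\circ T_A$ is the identity.
\item[(iv)] The map $\cB\colon\cA_{\{\hM\}}(S_\ga)\to\cT_{\{\M\}}(\Lambda)$ is surjective.
\end{itemize}
\end{theo}

\begin{proof}
By Proposition~\ref{sufficiency}, (i) implies (ii) and (iii). Clearly (iii) implies (iv). By Proposition~\ref{necessity}, each of (ii) and (iv) implies (i).
\end{proof}

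\begin{rema}
If the vertex is the only node, then $\cH_A(z)=h(A|z|)$ and $r(z)=|z|$, and (i) reduces to $\ga<\ga(\M)$. Conjugating $T_1$ with dilations, we may then take $B=cA$ in (iii). By Taylor's formula, functions in $\cA_{\hM,B}(S_\ga)$ have a uniform $\M$-asymptotic expansion with the same constant $B$. Thus the extension operators of~\cite{JMSS} are a particular case of Theorem~\ref{main}.
\end{rema}

\section{Some particular families of nodes}\label{examples}

If $r(x)\ge c|x|$ on the sides of $S$, then (C3) follows from (C1), by \eqref{doubling}. This applies whenever the nonzero nodes lie in a sector $S_{\ga'}$ with $\ga'<\ga$.

\subsection{Strongly regular sequences}

A weight sequence is \emph{strongly regular} if $\ga(\M)>0$ and $M_{p+q}\le C^{p+q}M_pM_q$ for all $p,q$. In that case there is $H>1$ such that $\omega(t)\le H\nu(t)$ and $2\nu(t)\le\nu(Ht)$ for large $t$, see~\cite[Subsect.~3.3]{JMSS}.

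\begin{coro}\label{sr}
Let $\M$ be strongly regular and $\ga<\ga(\M)$.
\begin{itemize}
\item[(i)] $\cB$ is surjective if and only if (C3) holds, every compact subset of $S$ contains finitely many nodes, and $N(z,\delta(z)/2)=o(n(\delta(z)))$ as $\delta(z)\to0$.
\item[(ii)] Suppose that the nonzero nodes form a sequence $(\la_j)$ in $S_{\ga'}$, $\ga'<\ga$, with $|\la_j|$ nonincreasing and tending to $0$. Then $\cB$ is surjective if and only if $m_j|\la_j|\to0$.
\end{itemize}
\end{coro}

\begin{proof}
(i) A negligible $y$ is bounded on each interval $[t_0,\infty)$, $t_0>0$. For every $k$ and small $t$ it satisfies
\[
y(t)\le\omega(1/(H^kt))+C_k\le H2^{-k}n(t)+C_k,
\]
so $y(t)=o(n(t))$ as $t\to0$. Conversely, these two properties imply negligibility, by \eqref{step} and \eqref{doubling}. It remains to note that $X(z,\delta(z)/2)=0$ when $N(z,\delta(z)/2)\le n(\delta(z))$. Also, under local finiteness, the quantity in (C2) is bounded on $\{\delta\ge t_0\}$.

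(ii) Here $\delta(\la_j)\asymp|\la_j|$, so the condition in (i) says that $\#\{j:t\le|\la_j|<2t\}=o(n(t))$. Since $\sum_{k\ge0}\nu(1/(2^kt))\le C\omega(2/t)\le Cn(t)$, this amounts to $\#\{j:|\la_j|\ge t\}=o(n(t))$, that is, to $j=o(n(|\la_j|))$. By \eqref{doubling} and $2\nu(t)\le\nu(Ht)$, the latter holds if and only if, for every $A$, we eventually have $j<\nu(1/(A|\la_j|))$. This inequality means $m_j|\la_j|\le1/A$.
\end{proof}

\subsection{Some examples}

Consider the Gevrey sequence $M_p=p!^s$, with $s>\ga$, so that $n(t)=1+\lfloor t^{-1/s}\rfloor$. Add to the vertex the simple nodes $j^{-\sigma}e^{i\theta}$, $j\in\N$, where $\sigma>0$. If $|\theta|<\pi\ga/2$, Corollary~\ref{sr} shows that $\cB$ is surjective exactly for $\sigma>s$. If $|\theta|=\pi\ga/2$, it is surjective exactly for $\sigma\ge s$. Indeed, (C2) is then void, and near a point $x$ of that side the nodes have spacing comparable to $|x|^{1+1/\sigma}$. Hence $r(x)\ge c|x|$ if $\sigma\ge s$. If $\sigma<s$, then $r(x)=o(|x|)$ as $x\to0$ on that side, which violates (C3).

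For the same sequence, let the nodes be the points of a compact set $F\subset\partial S$ containing $0$, all with infinite multiplicity. Then $r=d(\cdot,F)$, and the criterion becomes $\int_Id(x,F)^{-1/s}\,|dx|\le C|I|^{1-1/s}$ for lateral segments with $|I|\le1$. This is the sectorial form of the classical condition for Gevrey classes in the disc, cf.~\cite{DK}.

Lastly, let $M_p=q^{p^2}$ with $q>1$, so that $\ga(\M)=\infty$ and $\ga$ is arbitrary. Since $n(At)-n(t)$ is bounded for each $A$, a function is negligible if and only if it is at most $Cn$. Add to the vertex the nodes $\la_j=q^{-2j}$, $j\in\N$, with multiplicities $k_j\in\N$. We have $n(\la_j)=j+1$. The number $N_j=N(\la_j,\delta(\la_j)/2)$ is the sum of $k_j$ and a bounded number of neighbouring multiplicities, and \eqref{excess} gives
\[
X(\la_j,\delta(\la_j)/2)=\big((k_j-j)^+\big)^2\log q+O(N_j).
\]
By Lemma~\ref{atnodes} and Theorem~\ref{main}, $\cB$ is surjective if and only if $k_j\le j+C\sqrt j$ for some $C$ and all $j$. So, in contrast with the strongly regular case, the excess cannot be omitted from (C2).

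\end{document}
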